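\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,hyperref}

\newcommand{\D}{\mathbb D}
\newcommand{\der}{\mathbf D}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\X}{\mathscr X}
\newcommand{\Y}{\mathscr Y}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ts}{\mathbf t}
\newcommand{\one}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\real}{real}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\holim}{holim}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
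\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\title{Naive truncations and unbounded realization functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ts$ be a $t$-structure with heart $\A$ on the base of a strong stable derivator $\D$. We construct an exact morphism of prederivators $\real_\ts\colon\der_\A\to\D$ with no hypothesis on $\A$. If $\ts$ is non-degenerate, this morphism is $t$-exact, and it is an equivalence on the base exactly when every object has a naive truncation. We verify this condition whenever $\ts$ is effaceable and countable products and coproducts have finite amplitude. Virili's full faithfulness theorem thus becomes an equivalence, under weaker hypotheses and without injectives or projectives. The criterion also applies in the absence of arbitrary coproducts. We deduce that two arbitrary Abelian categories have equivalent unbounded derived categories as soon as their bounded derived categories are related by an equivalence of finite amplitude.
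\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

{\bf Realization functors} compare a triangulated category $\T$ carrying a $t$-structure $\ts$ with the derived category of the heart $\A$. The bounded theory goes back to \cite{BBD,Bei}. If $\T$ has a suitable enhancement, the inclusion of $\A$ extends to an exact functor $\der^b(\A)\to\T^b$. This functor is an equivalence precisely when $\ts$ is {\bf effaceable}, that is, when every morphism $A\to\Sigma^nB$ with $A,B\in\A$ and $n>0$ is killed by an epimorphism onto $A$. Nothing is required of the Abelian category $\A$.

\smallskip
{\bf Derived Morita theory} \cite{Ric}, and its extension to large co/tilting objects \cite{Sto,PV,NSZ}, calls for an unbounded version. Virili gave one for the base of a strong stable derivator $\D$. His main theorem \cite[Thm.\,B]{Vir} assumes that $\A$ has enough injectives and satisfies (Ab.$4^*$)-$k$, and produces an exact morphism $\der_\A\to\D$, where $\der_\A(I)=\der(\A^I)$. This morphism is fully faithful if, in addition, $\ts$ is non-degenerate, smashing, $k$-cosmashing, and effaceable on every $\D(I)$. Essential surjectivity is then obtained for co/tilting $t$-structures close to a classical tilting $t$-structure, or to the canonical one of a suitable Grothendieck category.

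\smallskip
The purpose of this paper is to remove all hypotheses on the heart and to determine exactly when one gets an equivalence.

\bigskip\noindent
{\bf General setting.}
We consider three conditions on a $t$-structure $\ts=(\T^{\leq0},\T^{\geq0})$ with heart $\A$:
\begin{enumerate}
\item[(R.1)] $\ts$ is non-degenerate;
\item[(R.2)] for every sequence $(A_n)_{n\in\N}$ in $\A$, the coproduct $\coprod_n\Sigma^nA_n$ and the product $\prod_n\Sigma^{-n}A_n$ exist in $\T$;
\item[(R.3)] every $X\in\T$ fits in a triangle $X'\to X\to X''\to\Sigma X'$ with $X'\in\T^{\geq0}$ and $X''\in\T^{\leq-1}$.
\end{enumerate}
A triangle as in (R.3) is called a {\bf naive truncation} of $X$. Its outer terms come in the order opposite to that of the usual truncation triangle, as they do for the naive truncation of a complex.

We call $\T$ {\bf enhanceable} if it is equivalent to a full triangulated subcategory of the base of a strong stable derivator. This covers the derived category of any Abelian category. If $\T$ is the whole base, (R.2) is automatic.

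\bigskip\noindent
{\bf Main results.}
The first result concerns existence.

\medskip\noindent
{\bf Theorem A} (Theorem \ref{thm:derivator}){\bf.}
{\em Let $\ts$ be any $t$-structure on the base of a strong stable derivator $\D$, with heart $\A$. The inclusion of the heart extends to an exact morphism of prederivators $\real_\ts\colon\der_\A\to\D$, which is $t$-exact if $\ts$ is non-degenerate.}

\medskip
The second characterizes unbounded derived categories of arbitrary Abelian categories. By a {\bf realization functor} we mean any exact and $t$-exact functor $\der(\A)\to\T$ that extends the inclusion of $\A$.

\medskip\noindent
{\bf Theorem B} (Theorems \ref{thm:existence} and \ref{thm:criterion}){\bf.}
{\em Let $\ts$ be a $t$-structure with heart $\A$ on an enhanceable triangulated category $\T$. There is an exact and $t$-exact equivalence $\der(\A)\to\T$ if and only if {\rm(R.1)}, {\rm(R.2)} and {\rm(R.3)} hold. In that case every realization functor is an equivalence.}

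\medskip
Condition (R.3) implies effaceability and is strictly stronger (Example \ref{eg:completion}). For non-degenerate $t$-structures the two agree when countable products and coproducts have finite amplitude. Write $\ts_I$ for the $t$-structure induced on $\D(I)$.

\medskip\noindent
{\bf Theorem C} (Theorem \ref{thm:smashing}){\bf.}
{\em In Theorem A, suppose that $\ts$ is non-degenerate, countably $k$-smashing and countably $k$-cosmashing for some $k\in\N$. Then $\real_\ts\colon\der(\A^I)\to\D(I)$ is an equivalence if and only if $\ts_I$ is effaceable. If $\ts$ is moreover smashing or cosmashing, then $\real_\ts$ is an equivalence of prederivators as soon as $\ts$ itself is effaceable.}

\medskip
Compared with \cite[Thm.\,B]{Vir}, the conclusion is an equivalence instead of an embedding, the heart is arbitrary, and ``smashing'' is weakened to ``countably $k$-smashing''. For co/tilting objects the criterion takes the following form.

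\medskip\noindent
{\bf Theorem D} (Theorem \ref{thm:cotilting}){\bf.}
{\em Let $C$ be a cotilting object in the base of a strong stable derivator $\D$, with $t$-structure $\ts$ and heart $\A$. Then $\real_\ts\colon\der_\A\to\D$ is an equivalence if and only if every non-zero morphism $X\to C$ has non-zero composite with some $A\to X$, $A\in\A$. This holds if $\ts$ is at finite distance from a $t$-structure that is countably $k$-cosmashing or satisfies {\rm(R.3)}. The dual statement holds for tilting objects.}

\medskip
This contains \cite[Thms.\,C and D]{Vir} and removes the hypothesis (Ab.$4^*$)-$h$ from \cite[Thm.\,E]{Vir}. The last result needs neither co/tilting objects nor generators. An exact functor $E\colon\der^b(\A)\to\der^b(\B)$ has {\bf finite amplitude} if $E(\A)\subseteq\der^{[-c,c]}(\B)$ for some $c\in\N$.

\medskip\noindent
{\bf Theorem E} (Theorem \ref{thm:morita}){\bf.}
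{\em For arbitrary Abelian categories $\A$ and $\B$, there is an exact equivalence $\der^b(\A)\to\der^b(\B)$ of finite amplitude if and only if there is an exact equivalence $\der(\A)\to\der(\B)$ that restricts to equivalences on $\der^-$ and $\der^+$. Finite amplitude is automatic if $\A$ has countable coproducts or countable products.}

\medskip
Without finite amplitude the unbounded derived categories can be inequivalent (Example \ref{eg:amplitude}).

\bigskip\noindent
{\bf Earlier work.}
Apart from \cite{Vir}, the closest results known to us are the following. Lurie \cite[\S C.5.4]{Lur} characterizes the connective half of the derived $\infty$-category of a Grothendieck category, among Grothendieck prestable $\infty$-categories, as separated and $0$-complicial. Stefanich \cite{Ste} gives a universal property and a recognition principle for the connective half, with an arbitrary Abelian heart. The first result uses exact filtered colimits and the second is one-sided. Theorem B has to control, in addition, the morphisms from $\der^+(\A)$ to $\der^-(\A)$.

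Condition (R.3) is the decomposition axiom of weight structures \cite{Bon}, and of the heart structures whose bounded theory is developed by Saunier and Winges \cite{SW}. Nikolaus and P\"utzst\"uck \cite{NP} prove unbounded reconstruction theorems for weight structures. These rest on an orthogonality axiom that is not available here. The bounded analogue of Theorem B is essentially the theorem of Chen, Han and Zhou \cite[Thm.\,B]{CHZ} that a dense realization functor is an equivalence. Theorem E is due to Rickard \cite{Ric} for module categories, and \cite{CHNS} extends his result in another direction, to weakly approximable categories.

We borrow two main tools. The description of complexes as filtered objects comes from \cite{BBD,Bei}; see \cite[\S4]{Vir} for derivators and \cite{Ari} for unbounded complexes in $\infty$-categories. The co/products in (R.2), and the reduction to complexes with zero differential, come from the proof by Canonaco, Neeman and Stellari \cite{CNS} that $\der(\A)$ has a unique dg enhancement. That paper also generalizes the realization functor of \cite{BBD} by dg methods, and we claim no priority for the mere existence of such functors in algebraic triangulated categories.

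\section{Preliminaries}

\subsection{Triangulated categories and $t$-structures}

Subcategories are full and closed under isomorphisms, and $0\in\N$. Derived categories are formed in a larger universe when necessary. Let $\T$ be a triangulated category.

\medskip\noindent
{\bf Extensions.}
We write $\mathcal X*\mathcal Y$ for the class of objects $Z$ that fit in a triangle $X\to Z\to Y\to\Sigma X$ with $X\in\mathcal X$ and $Y\in\mathcal Y$. This operation is associative \cite[1.3.10]{BBD}. If $\mathcal X$ and $\mathcal Y$ are triangulated subcategories with $\Hom(\mathcal X,\mathcal Y)=0$, then $\mathcal X*\mathcal Y$ is triangulated, the triangle is unique up to unique isomorphism, and $Z\mapsto X$ and $Z\mapsto Y$ are exact functors.

\medskip\noindent
{\bf Milnor limits.}
The Milnor limit $Y$ of a tower $(Y_n)$ is the fiber of $1-\mathrm{shift}\colon\prod Y_n\to\prod Y_n$. It comes with compatible projections to the $Y_n$ and with exact sequences
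\begin{equation}\label{eq:milnor}
0\to{\lim}^1\Hom(\Sigma X,Y_n)\to\Hom(X,Y)\to\lim\Hom(X,Y_n)\to0.
\end{equation}
It is unchanged when finitely many terms are dropped. If the transition maps are invertible, so are the projections, and if they are zero, then $Y=0$. Milnor colimits are dual; see \cite[\S\S1.6--1.7]{Nee01}.

\medskip\noindent
{\bf $t$-Structures.}
Let $\ts$ be a $t$-structure on $\T$, with heart $\A$, truncations $\tau^{\leq n},\tau^{\geq n}$ and cohomology functors $H^n$. Put
\[
\T^{[a,b]}=\T^{\geq a}\cap\T^{\leq b},\quad
\T^-=\bigcup_n\T^{\leq n},\quad
\T^+=\bigcup_n\T^{\geq n},\quad
\T^b=\T^-\cap\T^+.
\]
We say that $\ts$ is {\bf non-degenerate} if $\bigcap_n\T^{\leq n}=0=\bigcap_n\T^{\geq n}$. In that case the $H^n$ detect isomorphisms and membership in $\T^{\leq m}$ and $\T^{\geq m}$ \cite[1.3.7]{BBD}. We let
\[
\cN_\ts:=\T^{\geq0}*\T^{\leq-1},
\]
so that (R.3) reads $\T=\cN_\ts$. By shifting, it gives $\T=\T^{\geq n}*\T^{\leq n-1}$ for all $n$. Each of (R.1), (R.2) and (R.3) is self-dual.

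We call $\ts$ {\bf countably $k$-smashing} if $\T$ has countable coproducts and any countable coproduct of objects of $\T^{\geq0}$ lies in $\T^{\geq-k}$. We call it {\bf smashing} if $\T$ has all small coproducts and $\T^{\geq0}$ is closed under them. The dual notions are {\bf countably $k$-cosmashing} and {\bf cosmashing}.

Two $t$-structures $\mathbf s$ and $\ts$ are at {\bf finite distance} if, for some $c\in\N$,
\begin{equation}\label{eq:distance}
\T_{\mathbf s}^{\leq-c}\subseteq\T_\ts^{\leq0}\subseteq\T_{\mathbf s}^{\leq c},
\quad\text{equivalently}\quad
\T_{\mathbf s}^{\geq c}\subseteq\T_\ts^{\geq0}\subseteq\T_{\mathbf s}^{\geq-c}.
\end{equation}

\medskip\noindent
{\bf $\delta$-Functors.}
A $\delta$-functor from an Abelian category to $\T$ is an additive functor $G$ together with, for each short exact sequence $0\to X\to Y\to Z\to0$, a morphism $GZ\to\Sigma GX$ which is natural in the sequence and completes its image to a triangle. The next lemma is standard.

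\begin{lem}\label{lem:delta}
A $\delta$-functor $G\colon\Ch(\A)\to\T$ that vanishes on acyclic complexes induces an exact functor $\der(\A)\to\T$.
\end{lem}
\begin{proof}
For $f\colon X\to Y$ consider $0\to Y\xrightarrow{\iota}\Cone(f)\xrightarrow{q}X[1]\to0$. For $f=1_X$ the connecting morphism is a natural isomorphism $\xi_X\colon G(X[1])\to\Sigma GX$. For general $f$ it is $\Sigma G(f)\circ\xi_X$, by naturality. Rotating, we see that $(Gf,G\iota,-\xi_X\circ Gq)$ is a triangle. Hence $G$ inverts quasi-isomorphisms and the induced functor is exact.
\end{proof}

\subsection{Realization functors}

A realization functor $F\colon\der(\A)\to\T$ commutes with truncations and satisfies $H^nF\cong H^n$. In particular it reflects isomorphisms. We use two known facts.

\begin{prop}[{\cite[3.1.16]{BBD}, \cite[Lem.\,2.1 and Cor.\,2.8]{CHZ}}]\label{prop:bounded}
A realization functor restricts to an equivalence $\der^b(\A)\to\T^b$ if and only if $\ts$ is effaceable.
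\end{prop}

In \cite{CHZ}, which treats arbitrary bounded realization functors, the condition is that each $A\to\Sigma^nB$ be a composite of $n$ morphisms of degree one between objects of $\A$. By induction on $n$ this is the same as effaceability. When the restriction is an equivalence, the naive truncations of complexes show that $\T^b\subseteq\cN_\ts$.

\begin{lem}[{\cite[Lem.\,1.5]{CNS}}]\label{lem:CNS}
Let $\B$ be an Abelian category and $(X_n)_{n\in\N}$ a sequence of complexes over $\B$. If each $X_n$ is concentrated in degrees $\leq-n$ (resp., $\geq n$), the degreewise direct sum of the $X_n$ is their coproduct (resp., product) in $\der(\B)$.
\end{lem}

It follows that the canonical $t$-structure on $\der(\B)$ satisfies (R.1)--(R.3).

\subsection{Derivators}\label{subs:derivators}

We follow \cite{Gro13}. Prederivators are defined on all small categories, their morphisms are pseudonatural transformations, and $\one$ is the terminal category. Derivators take locally small values. A morphism is called exact, or $t$-exact, if all its components are. For a strong stable derivator $\D$ we use the following facts.

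\begin{enumerate}
\item[(D.1)] Each $\D^I=\D(I\times-)$ is a strong stable derivator. Each $\D(I)$ is triangulated and has products and coproducts. The restrictions $u^*$ and their adjoints $u_!,u_*$ are exact, and $\D$ is a $2$-functor with values in triangulated categories, exact functors and exact transformations. Kan extensions are computed pointwise and define morphisms between shifted derivators \cite{Gro13,Gro18}.
\item[(D.2)] Homotopy colimits over $\N$ and homotopy limits over $\N^\op$ are Milnor colimits and limits of the underlying diagrams \cite[Appendix]{KN}.
\item[(D.3)] A $t$-structure $\ts$ on $\D(\one)$ with heart $\A$ induces a $t$-structure $\ts_I$ on $\D(I)$, whose aisle and coaisle are defined pointwise. The underlying diagram functor identifies its heart with $\A^I$ \cite{SSV}.
\end{enumerate}

Evaluations commute with products and coproducts and jointly reflect isomorphisms. So $\ts_I$ inherits non-degeneracy and all the co/smashing properties of $\ts$.

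\begin{eg}\label{eg:enhanceable}
The category $\der(\B)$ is enhanceable for every Abelian category $\B$. Enlarge the universe so that $\B$ is small. Then $\der(\B)\simeq H^0(\mathcal C)$ for a small pretriangulated dg category $\mathcal C$ \cite{Dri}. The Yoneda functor embeds $H^0(\mathcal C)$ in the derived category of $\mathcal C$. The latter is the homotopy category of a bicomplete stable model category, hence the base of a strong stable derivator \cite{Cis}.
\end{eg}

\section{Complexes as filtered objects}\label{sec:filtered}

This section identifies unbounded complexes over a heart with certain coherent filtrations, and defines their totalization.

\medskip\noindent
{\bf Setting for Section \ref{sec:filtered}.}
Let $\D$ be a strong stable derivator, $\T\subseteq\D(\one)$ a triangulated subcategory, and $\ts$ a $t$-structure on $\T$ with heart $\A$. Put $\F:=\D(\Z^\op)$. An object $\X\in\F$ has an underlying diagram $\cdots\to\X_{n+1}\to\X_n\to\cdots$.

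\subsection{Truncations of filtered objects}

For $m\in\Z$ let
\begin{align*}
\F^{\geq m}&:=\{\X:\X_{n+1}\to\X_n\text{ is invertible for all }n<m\},\\
\F^{\leq m}&:=\{\X:\X_n=0\text{ for all }n>m\}.
\end{align*}
These are triangulated subcategories, closed under products and coproducts. Let $j$ be the inclusion of $\{n:n\geq m\}$ in $\Z^\op$ and put $\sigma^{\geq m}:=j_!j^*$. The slice $(j/n)$ has the terminal object $\max(m,n)$, so $(\sigma^{\geq m}\X)_n\cong\X_{\max(m,n)}$. Thus $\F^{\geq m}$ is the essential image of $j_!$, while $\F^{\leq m-1}$ is the kernel of $j^*$. We get $\Hom(\F^{\geq m},\F^{\leq m-1})=0$ and a functorial triangle
\begin{equation}\label{eq:sigma}
\sigma^{\geq m}\X\to\X\to\sigma^{\leq m-1}\X\to\Sigma\sigma^{\geq m}\X
\end{equation}
with $\sigma^{\leq m-1}\X\in\F^{\leq m-1}$. Since $m$ is terminal in the domain of $j$,
\begin{equation}\label{eq:hocolim}
\hocolim\X\cong\X_m\qquad\text{for }\X\in\F^{\geq m}.
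\end{equation}
The functor $m_!\colon\D(\one)\to\F$ is fully faithful, with essential image $\F^{\geq m}\cap\F^{\leq m}$.

Define $\gr_n\X:=(\sigma^{\leq n}\X)_n$. Evaluating \eqref{eq:sigma} for $m=n+1$ at $n$ gives a natural triangle
\begin{equation}\label{eq:gr}
\X_{n+1}\to\X_n\xrightarrow{\pi_n}\gr_n\X\xrightarrow{\partial_n}\Sigma\X_{n+1}.
\end{equation}
The exact functor $\gr_n$ therefore commutes with products and coproducts. Let $K\X$ be the complex over the additive category $\D(\one)$ given by
\[
(K\X)^n:=\Sigma^n\gr_n\X,\qquad d^n:=\Sigma^n(\Sigma\pi_{n+1}\circ\partial_n).
\]
By \eqref{eq:gr}, the functor $K$ turns $\sigma^{\geq m}$ and $\sigma^{\leq m}$ into the naive truncations of complexes, which we denote by the same symbols.

Let $\widehat\F$ be the smallest triangulated subcategory of $\F$ that contains every $\F^{\leq m}$ and is closed under products.

\begin{lem}\label{lem:complete}
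The following statements hold.
\begin{enumerate}
\item $K$ reflects isomorphisms between objects of $\widehat\F$.
\item Consider a tower in $\widehat\F$ (resp., a sequence in $\F^{\leq b}$) whose image under $K$ is eventually constant in each degree. Its Milnor limit (resp., colimit) lies in $\widehat\F$ (resp., $\F^{\leq b}$), and $K$ sends it to the degreewise limit (resp., colimit).
\item Each $\Y\in\widehat\F$ is the Milnor limit of the $\sigma^{\leq b}\Y$ for $b\to\infty$. Each $\X\in\F^{\leq b}$ is the Milnor colimit of the $\sigma^{\geq a}\X$ for $a\to-\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
If $K\X=0$, then $\X$ lies in every $\F^{\geq m}$, so it is left orthogonal to $\widehat\F$. If also $\X\in\widehat\F$, then $\X=0$. Applying this to cones gives (1). Part (2) holds because each $\gr_n$ preserves Milnor limits and colimits. For (3), the comparison morphisms provided by \eqref{eq:milnor} and its dual are invertible by (1) and (2).
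\end{proof}

\subsection{The equivalence with complexes}

Let $\cH\subseteq\widehat\F$ consist of the objects $\X$ with $(K\X)^n\in\A$ for all $n$. It is stable under $\sigma^{\geq m}$ and $\sigma^{\leq m}$. Put $\cH^{\leq b}:=\cH\cap\F^{\leq b}$ and $\cH^{[a,b]}:=\cH^{\leq b}\cap\F^{\geq a}$.

\begin{prop}\label{prop:heart}
The functor $K\colon\cH\to\Ch(\A)$ is an equivalence. Moreover, $\Hom(\Sigma^r\X,\Y)=0$ for all $\X,\Y\in\cH$ and $r>0$.
\end{prop}
\begin{proof}
{\bf The bounded case.} Let $\Y\in\cH^{\leq b}$. Descending induction with \eqref{eq:gr} gives $\Y_n\in\T^{\geq n}$. So there are exact sequences
\[
0\to H^n(\Y_n)\to(K\Y)^n\to H^{n+1}(\Y_{n+1}),
\]
and two consecutive ones show that $H^n(\Y_n)\cong\ker d^n$.

The objects of $\cH^{[a,a]}$ are the $a_!\Sigma^{-a}A$ with $A\in\A$, and $K$ identifies $\cH^{[a,a]}$ with the complexes concentrated in degree $a$. For $r>0$,
\[
\Hom(\Sigma^ra_!\Sigma^{-a}A,\Y)\cong\Hom(\Sigma^{r-a}A,\Y_a)=0.
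\]
By \eqref{eq:sigma}, the vanishing statement follows for $\X,\Y\in\cH^{[a,b]}$.

We show by induction on $b-a$ that $K$ is an equivalence from $\cH^{[a,b]}$ to the complexes concentrated in $[a,b]$. Let $a<b$, $\mathscr S=a_!\Sigma^{-a}A$ and $\Y'\in\cH^{[a+1,b]}$. As $\Y'_a\cong\Y'_{a+1}\in\T^{\geq a+1}$, we have $\Hom(\mathscr S,\Y')=0$ and natural isomorphisms
\begin{equation}\label{eq:glue}
\Hom(\mathscr S,\Sigma\Y')\cong\Hom(A,\Sigma^{a+1}\Y'_{a+1})\cong\Hom_\A(A,\ker d^{a+1}_{K\Y'}).
\end{equation}
For $\X\in\cH^{[a,b]}$ let $w_\X\colon\sigma^{\leq a}\X\to\Sigma\sigma^{\geq a+1}\X$ be the third morphism of \eqref{eq:sigma}. By the definition of the differential, \eqref{eq:glue} sends $w_\X$ to $d^a_{K\X}$.

A morphism $f\colon\X\to\Y$ in $\cH^{[a,b]}$ gives a pair $f'=\sigma^{\geq a+1}f$, $f''=\sigma^{\leq a}f$ with $w_\Y f''=(\Sigma f')w_\X$. Every such pair arises, as it can be completed to a morphism of triangles. If $f'=0$ and $f''=0$, then $f$ factors through a morphism $\sigma^{\leq a}\X\to\sigma^{\geq a+1}\Y$, and so $f=0$. By induction and \eqref{eq:glue}, these pairs correspond bijectively to the chain maps $K\X\to K\Y$. Hence $K$ is fully faithful on $\cH^{[a,b]}$.

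Given a complex $X$ concentrated in $[a,b]$, lift $\sigma^{\geq a+1}X$ to $\X'\in\cH^{[a+1,b]}$. Let $w\colon a_!\Sigma^{-a}X^a\to\Sigma\X'$ correspond to $d^a_X$ under \eqref{eq:glue}. The fiber $\X$ of $w$ satisfies $K\X\cong X$, by the uniqueness of \eqref{eq:sigma}.

\smallskip\noindent
{\bf The right-bounded case.} For $\X,\Y\in\cH^{\leq b}$ we have
\[
\Hom(\Sigma^r\sigma^{\geq a}\X,\Y)\cong\Hom(\Sigma^r\sigma^{\geq a}\X,\sigma^{\geq a}\Y),
\]
which vanishes for $r>0$. Lemma \ref{lem:complete}(3) and the dual of \eqref{eq:milnor} now give $\Hom(\Sigma^r\X,\Y)=0$ for $r>0$, and
\[
\Hom(\X,\Y)\cong\lim_a\Hom(\sigma^{\geq a}K\X,\sigma^{\geq a}K\Y)\cong\Hom(K\X,K\Y).
\]
If $X$ is concentrated in degrees $\leq b$, the sequence $(\sigma^{\geq a}X)$ lifts to $\cH^{\leq b}$ by the bounded case. The Milnor colimit of the lifted sequence lifts $X$, by Lemma \ref{lem:complete}(2).

\smallskip\noindent
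{\bf The general case.} Repeat the previous step with the towers $(\sigma^{\leq b}\Y)$ and $(\sigma^{\leq b}X)$, using
$\Hom(\Sigma^r\X,\sigma^{\leq b}\Y)\cong\Hom(\Sigma^r\sigma^{\leq b}\X,\sigma^{\leq b}\Y)$
and Milnor limits.
\end{proof}

\subsection{Totalization}

Let $\Phi\colon\Ch(\A)\to\cH$ be a quasi-inverse of $K$, and define
\[
\Tot:=\hocolim_{\Z^\op}\circ\,\Phi\colon\Ch(\A)\to\D(\one).
\]

\begin{lem}\label{lem:tot}
The following statements hold.
\begin{enumerate}
\item $\Tot$ is a $\delta$-functor whose restriction to $\A$ is isomorphic to the inclusion.
\item $\Tot$ vanishes on bounded acyclic complexes.
\item Let $X$ have zero differential. If $X$ is concentrated in degrees $\leq m$, then $\Tot X\cong\coprod_{n\leq m}\Sigma^{-n}X^n$. If it is concentrated in degrees $\geq m$, then $\Tot X\cong\prod_{n\geq m}\Sigma^{-n}X^n$. Both are taken in $\D(\one)$.
\end{enumerate}
\end{lem}
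\begin{proof}
(1) Let $0\to X\to Y\to Z\to0$ be exact and let $\mathscr W\in\widehat\F$ be a cone of $\Phi X\to\Phi Y$. Since $\gr_n$ is exact, $(K\mathscr W)^n$ is a cone of the monomorphism $X^n\to Y^n$, hence its cokernel in $\A$. So $\mathscr W\in\cH$ and $\mathscr W\cong\Phi Z$ under $\Phi Y$. This gives a triangle $\Phi X\to\Phi Y\to\Phi Z\to\Sigma\Phi X$.

Given a morphism of short exact sequences, complete the images of its first two components to a morphism of triangles. The third component is the expected one, because $\Phi Y\to\Phi Z$ is an epimorphism in $\cH$. Thus $\Phi$, and hence $\Tot$, is a $\delta$-functor. On $\A$ we have $\Phi\cong0_!$, and $\hocolim\circ\,0_!\cong\mathrm{id}$.

(2) A bounded acyclic complex is an iterated extension of complexes $X=(A\xrightarrow{1}A)$, say in degrees $n$ and $n+1$. For $\X=\Phi X\in\cH^{[n,n+1]}$, both $\pi_{n+1}$ and $d^n$ are invertible, hence so is $\partial_n$. By \eqref{eq:hocolim} and \eqref{eq:gr}, $\Tot X\cong\X_n=0$.

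(3) In the first case $\coprod_{n\leq m}n_!\Sigma^{-n}X^n$ lies in $\F^{\leq m}$ and lifts $X$, and $\hocolim$ preserves coproducts. In the second case $\prod_{n\geq m}n_!\Sigma^{-n}X^n$ lies in $\widehat\F\cap\F^{\geq m}$ and lifts $X$. Now apply \eqref{eq:hocolim}.
\end{proof}

\section{Existence of realization functors}\label{sec:existence}

We now descend totalization to the derived category, first for an enhanceable category and then for a whole derivator. Only coproducts of objects in an aisle and products of objects in a coaisle occur in Lemma \ref{lem:tot}(3). This is why no exactness of co/products is needed.

\subsection{Enhanceable categories}

\begin{thm}\label{thm:existence}
Let $\ts$ be a $t$-structure on an enhanceable category $\T$, satisfying {\rm(R.1)} and {\rm(R.2)}. Then there is a realization functor $\der(\A)\to\T$. If $\T=\D(\one)$, it is induced by $\Tot$.
\end{thm}
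\begin{proof}
Embed $\T$ in $\D(\one)$. The embedding need not preserve the co/products in (R.2), and we first correct for this. Taking orthogonals in $\D(\one)$, put
\[
\mathcal L:={}^\perp\T,\qquad
\mathcal R:=\T^\perp\cap\mathcal L^\perp,\qquad
\mathcal S:=\mathcal L*(\T*\mathcal R).
\]
We have $\Hom(\T,\mathcal R)=0$ and $\Hom(\mathcal L,\T*\mathcal R)=0$. So $\mathcal S$ is triangulated, and the composite of the projections $\mathcal S\to\T*\mathcal R\to\T$ is an exact functor $\rho$. It kills $\mathcal L$ and $\mathcal R$ and is the identity on $\T$.

Suppose a family $(T_n)$ in $\T$ has a coproduct $T$ in $\T$. The canonical morphism $\coprod T_n\to T$ from its coproduct in $\D(\one)$ has its fiber in $\mathcal L$. So $\coprod T_n\in\mathcal S$ and $\rho(\coprod T_n)\cong T$. Similarly, if $T$ is a product of the family in $\T$, the cone of $T\to\prod T_n$ lies in $\T^\perp$. It also lies in $\mathcal L^\perp$, because both objects do. So $\prod T_n\in\mathcal S$ and $\rho(\prod T_n)\cong T$.

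For a complex $X$ let $ZX$ be the subcomplex of cycles. In the sequence
\begin{equation}\label{eq:cycles}
0\to ZX\to X\to X/ZX\to0
\end{equation}
both outer terms have zero differential, and they vanish in every degree in which $X$ does. By Lemma \ref{lem:tot}, (R.2) and the previous paragraph, $\Tot$ takes values in $\mathcal S$. We obtain a $\delta$-functor $G:=\rho\circ\Tot\colon\Ch(\A)\to\T$. Aisles are closed under existing coproducts and coaisles under existing products, so the same argument shows:
\begin{itemize}
\item[$(\ast)$] if $X$ is concentrated in degrees $\leq m$ (resp., $\geq m$), then $GX\in\T^{\leq m}$ (resp., $GX\in\T^{\geq m}$).
\end{itemize}

Let $X$ be acyclic and $m>0$, and consider the filtration $\tau^{\leq-m}X\subseteq\tau^{\leq m}X\subseteq X$. Its first factor is concentrated in degrees $\leq-m$, the second is bounded and acyclic, and the third is concentrated in degrees $\geq m$. By $(\ast)$ and Lemma \ref{lem:tot}(2), $H^i(GX)=0$ for $|i|<m$. As $m$ is arbitrary, (R.1) gives $GX=0$.

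By Lemma \ref{lem:delta}, $G$ induces an exact functor $\der(\A)\to\T$. It is $t$-exact by $(\ast)$, and it extends the inclusion of $\A$ by Lemma \ref{lem:tot}(1).
\end{proof}

\subsection{Derivators}

\begin{thm}\label{thm:derivator}
Let $\D$ be a strong stable derivator and $\ts$ a $t$-structure on $\D(\one)$ with heart $\A$. There is an exact morphism of prederivators $\real_\ts\colon\der_\A\to\D$ that extends the inclusion of the heart. If $\ts$ is non-degenerate, its component at $I$ is a realization functor for $\ts_I$.
\end{thm}
\begin{proof}
Apply Section \ref{sec:filtered} to $\D^I$, $\T=\D(I)$ and $\ts_I$. We get subcategories $\cH(I)\subseteq\D(I\times\Z^\op)$ and equivalences $K_I\colon\cH(I)\to\Ch(\A^I)$.

For $u\colon I'\to I$, the functor $u^*$ is exact, commutes with products and with evaluation at each $n$, and preserves hearts. So it preserves the classes $\F^{\geq m}$, $\F^{\leq m}$, $\widehat\F$ and $\cH$. It carries the triangles \eqref{eq:sigma} to triangles of the same kind. The comparison isomorphisms are unique, hence compatible with composition and with natural transformations between the functors $u$. Thus the $K_I$ form a morphism of prederivators. Being a componentwise equivalence, it has a quasi-inverse. Composing with $\hocolim\colon\D^{\Z^\op}\to\D$, we see that the functors $\Tot_I\colon\Ch(\A^I)\to\D(I)$ form a morphism of prederivators.

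Suppose $\ts$ is non-degenerate. By Theorem \ref{thm:existence}, each $\Tot_I$ induces a realization functor. The pseudonaturality constraints descend, since precomposition with a localization is fully faithful on functor categories. This defines $\real_\ts$.

If $\ts$ is degenerate, we combine $\Tot$ with the double truncation used in \cite[\S6]{Vir}. Let $J:=\N_{>0}^\op\times\N_{>0}$ and define
\begin{align*}
\Theta&\colon\Ch(\A)\to\Ch(\A)^J,&(\Theta X)_{n,m}&:=\tau^{\geq-n}\tau^{\leq m}X,\\
\Psi&\colon\Ch(\A)^J\to\D(\one),&\Psi&:=\holim_n\hocolim_m\Tot_J.
\end{align*}
Then $\Psi$ is a $\delta$-functor.

Call $E\in\Ch(\A)^J$ negligible if each $E_{n,m}$ vanishes outside the degrees $-n$ and $m$. Such an $E$ is the direct sum of its parts in negative and in positive degrees. The first has zero transition maps in the variable $n$, and the second in the variable $m$. The same holds after applying $\Tot_J$, because $\Tot$ is a morphism of prederivators. So $\Psi E=0$ by (D.2). Hence $\Psi$ inverts every morphism with negligible kernel and cokernel.

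Let $0\to X\to Y\to Z\to0$ be exact, and let $L$ and $M$ be the kernel and image of $\Theta Y\to\Theta Z$. The natural morphisms $\Theta X\to L$ and $M\to\Theta Z$ have negligible kernels and cokernels. The connecting morphism of $0\to L\to\Theta Y\to M\to0$ therefore makes $\Psi\Theta$ a $\delta$-functor.

If $X$ is acyclic, $\Tot_J\Theta X$ vanishes pointwise by Lemma \ref{lem:tot}(2). If $X\in\A$, then $\Theta X$ is constant and $\Psi\Theta X\cong X$ naturally. So $\Psi\Theta$ induces an exact functor on $\der(\A)$ that extends the inclusion. The same argument applies to every $\D^I$, and $\Psi\Theta$ is a composite of morphisms of prederivators.
\end{proof}

\section{The criterion for an equivalence}\label{sec:criterion}

This section is purely triangulated. The main difficulty is to compute morphisms from the heart into a coproduct $\coprod_n\Sigma^nA_n$, since such an object need not be the limit of its truncations. We do so by means of two-term presentations that can be enlarged.

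\medskip\noindent
{\bf Setting for Section \ref{sec:criterion}.}
Let $\T$ be any triangulated category and $\ts$ a $t$-structure on it, with heart $\A$.

\subsection{Factorizations}

\begin{lem}\label{lem:factor}
Suppose that {\rm(R.3)} holds.
\begin{enumerate}
\item For $a\leq b$, every morphism from an object of $\T^{\geq a}$ to an object of $\T^{\leq b}$ factors through an object of $\T^{[a,b]}$.
\item For $X\in\T$ and $n\in\Z$, there is a morphism $P\to X$ with $P\in\Sigma^n\A$ that is epic on $H^{-n}$.
\item Let $Q\in\T^{[-n-1,-n]}$ and let $q\colon Q\to X$ satisfy $H^{-n}(q)=0$. Then $q$ factors through an object of $\Sigma^{n+1}\A$.
\item $\ts$ is effaceable.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $C$ be a cone of $f\colon U\to V$. Choose a triangle $C'\to C\to C''\to\Sigma C'$ with $C'\in\T^{\geq a}$ and $C''\in\T^{\leq a-1}$. Let $B$ be the fiber of $V\to C''$; it lies in $\T^{\leq b}$. By the octahedral axiom, $f$ factors through a morphism $U\to B$ with cone $C'$. So $B\in\T^{\geq a}$.

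(2) Choose a triangle $P\to\tau^{\leq-n}X\to P''\to\Sigma P$ with $P\in\T^{\geq-n}$ and $P''\in\T^{\leq-n-1}$. Then $P\in\T^{\leq-n}$, and $P\to X$ is epic on $H^{-n}$.

(3) We have $\Hom(Q,\tau^{\geq-n}X)\cong\Hom_\A(H^{-n}Q,H^{-n}X)$. So $q$ lifts to $\tau^{\leq-n-1}X$. Apply (1) to the lift, with $a=b=-n-1$.

(4) Let $\phi\colon A\to\Sigma^nB$ with $A,B\in\A$ and $n>0$. Its fiber $X\to A$ is epic on $H^0$. Compose it with a morphism $P\to X$, $P\in\A$, given by (2).
\end{proof}

\subsection{Presentations}

Suppose that (R.2) holds and let $U_n\in\Sigma^n\A$ for $n\in\N$. Then $\coprod_nU_n$ is the direct sum of $U_0,\dots,U_m$ and of $\coprod_{n>m}U_n\in\T^{\leq-m-1}$. Hence it lies in $\T^{\leq0}$, and the inclusions induce isomorphisms
\begin{equation}\label{eq:staircase}
H^{-m}(U_m)\cong H^{-m}\Big(\coprod_nU_n\Big).
\end{equation}

\begin{defn}
A {\bf presentation} of $X\in\T^{\leq0}$ consists of objects $U_n,V_n\in\Sigma^n\A$ and morphisms
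\[
p_n\colon U_n\to X,\qquad i_n\colon V_n\to U_n,\qquad\delta_n\colon V_n\to U_{n+1}\qquad(n\in\N)
\]
such that $p_ni_n=p_{n+1}\delta_n$ and $0\to H^{-n}V_n\to H^{-n}U_n\to H^{-n}X\to0$ is exact. Under (R.2), we write $U:=\coprod U_n$ and $V:=\coprod V_n$. We let $p\colon U\to X$ have components $p_n$, and $u\colon V\to U$ have components $i_n-\delta_n$.
\end{defn}

\begin{lem}\label{lem:presentation}
Suppose that {\rm(R.1)--(R.3)} hold, and let $X\in\T^{\leq0}$.
\begin{enumerate}
\item $X$ has a presentation.
\item Any presentation gives a triangle $V\xrightarrow{u}U\xrightarrow{p}X\to\Sigma V$, and $p$ is epic on cohomology.
\item Given a presentation and $g\colon A\to X$ with $A\in\A$, there is a presentation $(U'_n,V'_n,p'_n,i'_n,\delta'_n)$ of $X$ such that $g$ factors through $p'_0$, together with morphisms $a_n\colon U_n\to U'_n$ and $b_n\colon V_n\to V'_n$ satisfying
\[
p'_na_n=p_n,\qquad i'_nb_n=a_ni_n,\qquad\delta'_nb_n=a_{n+1}\delta_n.
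\]
\end{enumerate}
\end{lem}
\begin{proof}
(1) By Lemma \ref{lem:factor}(2), choose $P_n\to X$ with $P_n\in\Sigma^n\A$, epic on $H^{-n}$. Put $U_0:=P_0$. Given $p_n$, let $i_n$ correspond to the kernel of $H^{-n}(p_n)$ under the equivalence $H^{-n}\colon\Sigma^n\A\to\A$. By Lemma \ref{lem:factor}(3), $p_ni_n$ factors through some $P'\in\Sigma^{n+1}\A$. Put $U_{n+1}:=P_{n+1}\oplus P'$, with the evident $\delta_n$ and $p_{n+1}$.

(2) By \eqref{eq:staircase}, $H^{-n}(u)$ and $H^{-n}(p)$ are identified with $H^{-n}(i_n)$ and $H^{-n}(p_n)$. So $u$ is monic on cohomology, with cokernel given by $p$. Since $pu=0$, the morphism $p$ extends to the cone of $u$. The extension is invertible on cohomology, hence invertible by (R.1).

(3) Put $U'_0:=U_0\oplus A$ and $p'_0:=(p_0,g)$, and let $a_0$ be the inclusion. Suppose we have $U'_n$, $p'_n$ and $a_n$ with $p'_na_n=p_n$. Then $H^{-n}(p'_n)$ is epic. Let $i'_n\colon V'_n\to U'_n$ correspond to its kernel, and let $b_n$ be the induced morphism with $i'_nb_n=a_ni_n$. Form a triangle
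\[
V_n\xrightarrow{(b_n,\,-\delta_n)}V'_n\oplus U_{n+1}\to Q\to\Sigma V_n.
\]
We have $p'_ni'_nb_n=p_ni_n=p_{n+1}\delta_n$. So $(p'_ni'_n,p_{n+1})$ extends to $q\colon Q\to X$.

Now $Q\in\T^{[-n-1,-n]}$, and $H^{-n}V'_n\to H^{-n}Q$ is epic. Hence $H^{-n}(q)=0$. By Lemma \ref{lem:factor}(3), $q$ factors as
\[
Q\to U'_{n+1}\xrightarrow{p'_{n+1}}X\qquad\text{with }U'_{n+1}\in\Sigma^{n+1}\A.
\]
Let $\delta'_n$ and $a_{n+1}$ be the two components of $V'_n\oplus U_{n+1}\to Q\to U'_{n+1}$. By construction $p'_{n+1}\delta'_n=p'_ni'_n$, $p'_{n+1}a_{n+1}=p_{n+1}$ and $\delta'_nb_n=a_{n+1}\delta_n$.
\end{proof}

\subsection{The criterion}

\begin{thm}\label{thm:criterion}
A realization functor $F\colon\der(\A)\to\T$ is an equivalence if and only if $\ts$ satisfies {\rm(R.1)}, {\rm(R.2)} and {\rm(R.3)}.
\end{thm}
\begin{proof}
The conditions hold in $\der(\A)$ and are preserved by $t$-exact equivalences, so they are necessary. Assume that they hold in $\T$. Lemmas \ref{lem:factor} and \ref{lem:presentation} then apply to both categories.

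By Lemma \ref{lem:factor}(4) and Proposition \ref{prop:bounded}, $F$ restricts to an equivalence $\der^b(\A)\to\T^b$. By \eqref{eq:staircase}, the comparison morphism $\coprod F\Sigma^nA_n\to F\coprod\Sigma^nA_n$ is invertible on cohomology, hence invertible. So $F$ preserves the coproducts in (R.2), and dually the products. Write $F_{X,Y}$ for the map $\Hom(X,Y)\to\Hom(FX,FY)$.

\smallskip\noindent
{\bf Step 1.} {\em Let $Y\in\der^{\leq0}(\A)$ have a given presentation, with $p\colon U\to Y$. For any $A\in\A$ and $g\colon FA\to FY$, there are $h\colon A\to Y$ and $\theta\colon FY\to FY$ such that}
\[
g=\theta\circ Fh\qquad\text{\em and}\qquad\theta\circ Fp=Fp.
\]
{\em In particular, $\theta$ is the identity on cohomology and $H^0(g)=H^0(Fh)$.}

The image of the presentation under $F$ is a presentation of $FY$. Enlarge it as in Lemma \ref{lem:presentation}(3). The objects $U'_n,V'_n$ and the morphisms $i'_n,\delta'_n,a_n,b_n$ lie in $\T^b$. So they lift, together with the relations among them, to $\der^b(\A)$.

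Taking coproducts in $\der(\A)$, we get $u'\colon V'\to U'$, $a\colon U\to U'$ and $b\colon V\to V'$ with $u'b=au$. Since $F$ preserves these coproducts, Lemma \ref{lem:presentation}(2) gives a triangle
\[
FV'\xrightarrow{Fu'}FU'\xrightarrow{p'}FY\to\Sigma FV'.
\]
Here $p'\circ Fa=Fp$, and $g=p'\circ Fj$ for some $j\colon A\to U'_0\to U'$.

Let $z\colon U'\to Y'$ be a cone of $u'$ in $\der(\A)$. There is an isomorphism $e\colon FY'\to FY$ with $e\circ Fz=p'$. Since $zau=zu'b=0$, there is $s\colon Y\to Y'$ with $sp=za$. Put $\theta:=e\circ Fs$. Then $\theta\circ Fp=p'\circ Fa=Fp$. As $Fp$ is epic on cohomology, $\theta$ is the identity on cohomology. So $s$ is invertible on cohomology, hence invertible. With $h:=s^{-1}zj$ we get $\theta\circ Fh=e\circ F(zj)=g$.

\smallskip\noindent
{\bf Step 2.} {\em $F_{A,Y}$ is bijective for all $A\in\A$ and $Y\in\der(\A)$.}

Replacing $Y$ by $\tau^{\leq0}Y$ changes neither the source nor the target of $F_{A,Y}$. So Step 1 shows that, for every $Y$ and every $g\colon FA\to FY$, there is $h\colon A\to Y$ with $H^0(Fh)=H^0(g)$.

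Let $f\colon A\to Y$ satisfy $Ff=0$, and let $r\colon W\to A$ be its fiber. Then $Fr$ has a section $g$. Choose $h\colon A\to W$ with $H^0(Fh)=H^0(g)$. The endomorphism $rh$ of $A$ is the identity on $H^0$, so $rh=1$ and $f=frh=0$. This proves injectivity.

If $Y$ has zero differential, then $\tau^{\leq0}Y=\coprod_n\Sigma^nY^{-n}$ has a presentation with $V=0$ and $p$ invertible. In Step 1 this forces $\theta=1$. So $F_{A,Y}$ is bijective for such $Y$. These complexes are stable under shifts, and the general case follows from \eqref{eq:cycles} and the five lemma.

\smallskip\noindent
{\bf Step 3.} {\em $F_{X,Y}$ is bijective if $X\in\der^-(\A)$ or $Y\in\der^+(\A)$.}

The objects $X$ such that $F_{X,Y}$ is bijective for all $Y$ form a triangulated subcategory. It contains $\A$ by Step 2, and hence the coproducts in (R.2), since $F$ preserves them. By \eqref{eq:cycles} it contains $\der^-(\A)$. The other case follows by applying the same argument to $F^\op$.

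\smallskip\noindent
{\bf Step 4.} {\em $F$ is fully faithful.}

By Step 3, truncation triangles and the five lemma, it suffices to treat $X\in\der^+(\A)$ and $Y\in\der^-(\A)$. By Lemma \ref{lem:factor}(1), any morphism $FX\to FY$ factors through an object of $\T^b$, that is, through some $FB$ with $B\in\der^b(\A)$. Both factors lift by Step 3. So $F_{X,Y}$ is surjective for all such pairs.

Now let $f\colon X\to Y$ satisfy $Ff=0$. By Lemma \ref{lem:factor}(1) in $\der(\A)$, write $f=f_2f_1$ with $f_1\colon X\to B$ and $B\in\der^b(\A)$. Let $c\colon B\to C$ be a cone of $f_1$, so that $C\in\der^+(\A)$. Then $Ff_2$ factors through $Fc$. By the surjectivity just proved, $Ff_2=F(rc)$ for some $r\colon C\to Y$. Step 3 gives $f_2=rc$, and so $f=rcf_1=0$.

\smallskip\noindent
{\bf Step 5.} {\em $F$ is essentially surjective.}

By Step 4 the essential image is a triangulated subcategory. It contains the coproducts in (R.2), so it contains $\T^-$ by Lemma \ref{lem:presentation}(1) and (2). Dually it contains $\T^+$. Hence it is all of $\T$.
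\end{proof}

Theorems \ref{thm:existence} and \ref{thm:criterion} together prove Theorem B. We also obtain the unbounded version of \cite[Thm.\,B]{CHZ}.

\begin{cor}
If {\rm(R.2)} holds, every essentially surjective realization functor is an equivalence.
\end{cor}
\begin{proof}
Every object is of the form $FX$. It inherits a naive truncation from $X$, and it is zero if its cohomology vanishes. So (R.3) and (R.1) hold.
\end{proof}

\section{Constructing naive truncations}\label{sec:naive}

By Proposition \ref{prop:bounded}, effaceability provides naive truncations of bounded objects. In this section we extend them to unbounded objects, and then to diagrams.

\medskip\noindent
{\bf Setting for Section \ref{sec:naive}.}
Let $\ts$ be a non-degenerate $t$-structure with heart $\A$ on a triangulated category $\T$, and let $k\in\N$. In Subsection \ref{subs:diagrams}, $\T$ is the base of a strong stable derivator $\D$.

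\subsection{From bounded to unbounded objects}

\begin{lem}\label{lem:tower}
Suppose that $\ts$ is countably $k$-cosmashing. Let $Y$ be the Milnor limit of a tower $(Y_n)_{n\in\N}$ whose transition maps have their fibers in $\T^{\leq r}$. Then $H^i(Y)\to H^i(Y_0)$ is invertible for $i\geq r+k+2$.
\end{lem}
\begin{proof}
The fiber of each $Y_n\to Y_0$ lies in $\T^{\leq r}$. So $\prod_nY_n\to\prod_nY_0$ has its fiber in $\T^{\leq r+k}$, and it is invertible on $H^i$ for $i>r+k$. This morphism commutes with $1-\mathrm{shift}$. On $\prod_nY_0$, the map $1-\mathrm{shift}$ is a split epimorphism whose kernel is the diagonal.

Hence, for $i>r+k$, the endomorphism $H^i(1-\mathrm{shift})$ of $H^i(\prod_nY_n)$ is epic, and its kernel projects isomorphically onto $H^i(Y_0)$. The claim follows from the long exact cohomology sequence.
\end{proof}

\begin{prop}\label{prop:extend}
The following statements hold.
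\begin{enumerate}
\item Let $\ts$ be countably $k$-cosmashing. If $\T^b\subseteq\cN_\ts$, then $\T^-\subseteq\cN_\ts$. If $\T^+\subseteq\cN_\ts$, then $\T=\cN_\ts$.
\item Let $\ts$ be countably $k$-smashing. If $\T^b\subseteq\cN_\ts$, then $\T^+\subseteq\cN_\ts$. If $\T^-\subseteq\cN_\ts$, then $\T=\cN_\ts$.
\end{enumerate}
\end{prop}
\begin{proof}
By duality it suffices to prove (1). Let $(\mathcal E,\mathcal E')$ be either $(\T^b,\T^-)$ or $(\T^+,\T)$. Assume $\mathcal E\subseteq\cN_\ts$, and let $X\in\mathcal E'$. Put $c:=k+2$ and $X_n:=\tau^{\geq-c-n}X\in\mathcal E$. The fiber $L_n$ of $X_{n+1}\to X_n$ lies in $\Sigma^{c+n+1}\A$.

Let $\widehat X$ be the Milnor limit of $(X_n)$, and choose $X\to\widehat X$ compatible with the projections. Lemma \ref{lem:tower}, applied to the tail starting at $X_n$, shows that $H^i(\widehat X)\cong H^i(X_n)\cong H^i(X)$ for $i\geq-n-1$. So $X\to\widehat X$ is invertible.

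We construct a tower $(W_n)$ in $\mathcal E\cap\T^{\geq-c}$ and a morphism of towers $w_n\colon W_n\to X_n$, such that each $W_{n+1}\to W_n$ has its fiber in $\T^{\leq-c}$. Start with $W_0:=X_0$ and $w_0:=1$. Given $w_n$, form a morphism of triangles
\[
\begin{array}{ccccccc}
L_n&\longrightarrow&Q&\longrightarrow&W_n&\longrightarrow&\Sigma L_n\\
\|&&\downarrow&&\downarrow&&\|\\
L_n&\longrightarrow&X_{n+1}&\longrightarrow&X_n&\longrightarrow&\Sigma L_n.
\end{array}
\]
Then $Q\in\mathcal E$. As $\mathcal E$ is stable under shifts, there is a triangle
\[
W_{n+1}\to Q\to Q''\to\Sigma W_{n+1}
\]
with $W_{n+1}\in\T^{\geq-c}$ and $Q''\in\T^{\leq-c-1}$. The object $W_{n+1}$ is bounded if $Q$ is, so it lies in $\mathcal E$. Both $W_{n+1}\to Q$ and $Q\to W_n$ have their fibers in $\T^{\leq-c}$, hence so does their composite. Let $w_{n+1}$ be $W_{n+1}\to Q\to X_{n+1}$.

Let $W$ be the Milnor limit of $(W_n)$. It lies in $\T^{\geq-c}$, since coaisles are closed under products and fibers. By \eqref{eq:milnor} there is $w\colon W\to X$ compatible with the $w_n$. By Lemma \ref{lem:tower} with $r=-c$, the morphism $W\to W_0=X_0$ is invertible on $H^i$ for $i\geq0$. So is $X\to X_0$, and therefore so is $w$.

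By non-degeneracy, the cone of $w$ lies in $\T^{\leq-1}$. In particular $W\in\T^-$ if $X\in\T^-$, so $W\in\mathcal E$ in both cases. We conclude that
\[
X\in\mathcal E*\T^{\leq-1}\subseteq\T^{\geq0}*\T^{\leq-1}*\T^{\leq-1}=\cN_\ts.\qedhere
\]
\end{proof}

The hypothesis $\T^{\leq0}=\A*\T^{\leq-1}$ below is Lurie's $0$-compliciality.

\begin{cor}\label{cor:complicial}
If $\ts$ is countably $k$-smashing and $\T^{\leq0}=\A*\T^{\leq-1}$, then {\rm(R.3)} holds.
\end{cor}
\begin{proof}
For $n\geq0$ we have $\T^{\leq n}=\Sigma^{-n}\A*\cdots*\A*\T^{\leq-1}\subseteq\cN_\ts$. Apply Proposition \ref{prop:extend}(2).
\end{proof}

Naive truncations can also be taken from a nearby $t$-structure.

\begin{lem}\label{lem:distance}
Let $\mathbf s$ be a $t$-structure at finite distance from $\ts$. If $\mathbf s$ satisfies {\rm(R.3)} and $\T^b\subseteq\cN_\ts$, then $\ts$ satisfies {\rm(R.3)}.
\end{lem}
\begin{proof}
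Take $c$ as in \eqref{eq:distance}. The two $t$-structures have the same bounded objects. Two successive naive truncations for $\mathbf s$ give
\[
\T=\T_{\mathbf s}^{\geq c}*\T^b*\T_{\mathbf s}^{\leq-c-1}\subseteq\T_\ts^{\geq0}*\cN_\ts*\T_\ts^{\leq-1}=\cN_\ts.\qedhere
\]
\end{proof}

\subsection{From the base to all diagrams}\label{subs:diagrams}

\begin{prop}\label{prop:shapes}
Suppose that $\ts$ satisfies {\rm(R.3)} and is smashing or cosmashing. Then $\real_\ts\colon\der_\A\to\D$ is an equivalence of prederivators.
\end{prop}
\begin{proof}
By Theorems \ref{thm:derivator} and \ref{thm:criterion}, it suffices to check (R.3) for every $\ts_I$. By duality, assume that $\ts$ is smashing.

Let $\X\in\D(I)^{\leq0}$. For each $i\in I$, Lemma \ref{lem:factor}(2) gives $A_i\to\X_i$ with $A_i\in\A$, epic on $H^0$. By adjunction we obtain $\mathscr P:=\coprod_ii_!A_i\to\X$. Each $\mathscr P_j\cong\coprod_{i\to j}A_i$ lies in $\A$, because $\ts$ is smashing. Moreover $A_j\to\X_j$ factors through $\mathscr P_j\to\X_j$, so the latter is epic on $H^0$. Hence $\mathscr P$ lies in the heart of $\ts_I$, and the cone of $\mathscr P\to\X$ lies in $\D(I)^{\leq-1}$. Apply Corollary \ref{cor:complicial} to $\ts_I$.
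\end{proof}

\begin{thm}\label{thm:smashing}
Let $\ts$ be non-degenerate, countably $k$-smashing and countably $k$-cosmashing.
\begin{enumerate}
\item For any small category $I$, the functor $\real_\ts\colon\der(\A^I)\to\D(I)$ is an equivalence if and only if $\ts_I$ is effaceable.
\item If $\ts$ is effaceable, and is smashing or cosmashing, then $\real_\ts$ is an equivalence of prederivators.
\end{enumerate}
\end{thm}
\begin{proof}
(1) The hypotheses pass to $\ts_I$. Effaceability is necessary by Proposition \ref{prop:bounded}. If it holds, that proposition gives $\D(I)^b\subseteq\cN_{\ts_I}$. Proposition \ref{prop:extend}(2) gives $\D(I)^+\subseteq\cN_{\ts_I}$, and then Proposition \ref{prop:extend}(1) gives (R.3). Apply Theorem \ref{thm:criterion}.

(2) By the proof of (1), $\ts$ satisfies (R.3). Apply Proposition \ref{prop:shapes}.
\end{proof}

Being $t$-exact, these equivalences restrict to the bounded and half-bounded parts. The proof applies to any realization functor, and not only to the one constructed here. Neither of the two co/smashing hypotheses can simply be deleted, as the next example and its opposite show.

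\begin{eg}\label{eg:completion}
Neeman \cite{Nee11} found a Grothendieck category $\G$ and an object of $\der(\G)$ that is not the Milnor limit of its truncations $\tau^{\geq-n}$. The left completion $\widehat\der(\G)$ is the homotopy category of a presentable stable $\infty$-category \cite[\S C.5.9]{Lur}, hence the base of a strong stable derivator. Its $t$-structure is non-degenerate and smashing. It is effaceable with heart $\G$, since $\widehat\der(\G)^+\simeq\der^+(\G)$. Every object of $\widehat\der(\G)$ is the Milnor limit of its truncations. So there is no $t$-exact equivalence $\der(\G)\to\widehat\der(\G)$, and (R.3) fails by Theorem B.
\end{eg}

Proposition \ref{prop:shapes} also gives a derivator counterpart of the uniqueness of enhancements in \cite{CNS}.

\begin{cor}\label{cor:rigid}
Let $\A$ be an Abelian category with exact small coproducts or exact small products. Any strong stable derivator whose base is triangle equivalent to $\der(\A)$ is equivalent to $\der_\A$.
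\end{cor}
\begin{proof}
Exact co/products in $\A$ compute co/products in $\der(\A)$ degreewise \cite[\S1]{BN}. So the canonical $t$-structure is smashing or cosmashing. Transport it to the base and apply Proposition \ref{prop:shapes}.
\end{proof}

\section{Applications to co/tilting objects and Morita theory}

We end with the proofs of Theorems D and E, and with an example showing that finite amplitude cannot be omitted from the latter.

\subsection{Co/tilting equivalences}

Let $\D$ be a strong stable derivator and $\T=\D(\one)$. For $C\in\T$ and $S\subseteq\Z$, put
\[
{}^{\perp_S}C:=\{X:\Hom(X,\Sigma^iC)=0\text{ for all }i\in S\}.
\]
As in \cite{PV,NSZ}, $C$ is {\bf cotilting} if $\ts=({}^{\perp_{<0}}C,{}^{\perp_{>0}}C)$ is a $t$-structure whose heart contains all products of copies of $C$. Such a $t$-structure is non-degenerate, smashing and effaceable \cite[\S\S4--5]{PV}. {\bf Tilting} objects are dual. A co/tilting set reduces to a single object by taking its product or coproduct.

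\begin{thm}\label{thm:cotilting}
Let $C\in\T$ be cotilting, with $t$-structure $\ts$ and heart $\A$. The following conditions are equivalent:
\begin{enumerate}
\item $\real_\ts\colon\der_\A\to\D$ is an equivalence of prederivators;
\item $\ts$ satisfies {\rm(R.3)};
\item for each non-zero $f\colon X\to C$ there is $g\colon A\to X$ with $A\in\A$ and $fg\neq0$.
\end{enumerate}
They hold if $\ts$ is at finite distance from a $t$-structure $\mathbf s$ that is countably $k$-cosmashing for some $k$, or that satisfies {\rm(R.3)}. The dual statements hold for tilting objects.
\end{thm}
\begin{proof}
Conditions (1) and (2) are equivalent by Theorem \ref{thm:criterion} and Proposition \ref{prop:shapes}. Note that $\T^{\leq-1}={}^{\perp_{\leq0}}C$ and $\T^{\geq1}={}^{\perp_{\geq0}}C$. In particular $\Hom(-,C)$ vanishes on both classes.

Assume (2), and let $f\colon X\to C$ be non-zero. Then its restriction to $\tau^{\leq0}X$ is non-zero. A naive truncation gives $A\to\tau^{\leq0}X$ with $A\in\A$ and cone in $\T^{\leq-1}$. So the restriction of $f$ to $A$ is still non-zero.

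Assume (3), and let $X\in\T^{\leq0}$. For each non-zero $f\colon X\to C$ choose $A_f\to X$ as in (3). As $\ts$ is smashing, $P:=\coprod_fA_f$ lies in $\A$. Let $Z\in\T^{\leq0}$ be a cone of $P\to X$. The map $\Hom(X,C)\to\Hom(P,C)$ is injective and $\Hom(\Sigma P,C)=0$. So $\Hom(Z,C)=0$, that is, $Z\in\T^{\leq-1}$. Corollary \ref{cor:complicial} gives (2).

Finally, take $c$ as in \eqref{eq:distance}. If $\mathbf s$ is countably $k$-cosmashing, then $\ts$ is countably $(k+2c)$-cosmashing, and Theorem \ref{thm:smashing}(2) applies. If $\mathbf s$ satisfies (R.3), use Proposition \ref{prop:bounded} and Lemma \ref{lem:distance}.
\end{proof}

The $t$-structure of a compact tilting object is both smashing and cosmashing, so we recover \cite[Thms.\,C and D]{Vir}. We may also take for $\mathbf s$ the canonical $t$-structure on $\der(\G)$, for any Grothendieck category $\G$. This proves the implication (3)$\Rightarrow$(2) of \cite[Thm.\,E]{Vir} without (Ab.$4^*$)-$h$, and that is the only implication for which the hypothesis is used there.

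The conditions of Theorem \ref{thm:cotilting} are not automatic. In Example \ref{eg:completion}, an injective cogenerator of $\G$ is a cotilting object of $\widehat\der(\G)$ for which they fail.

\subsection{Morita theory for arbitrary Abelian categories}

\begin{prop}\label{prop:intermediate}
Let $\B$ be any Abelian category. Let $\ts$ be a $t$-structure on $\der(\B)$ at finite distance from the canonical one, with heart $\A$. Then there is a realization functor $\der(\A)\to\der(\B)$, and it is an equivalence if and only if $\ts$ is effaceable.
\end{prop}
\begin{proof}
Condition (R.1) is clear from \eqref{eq:distance}. Since $\A\subseteq\der^{[-c,c]}(\B)$ for some $c$, condition (R.2) follows from Lemma \ref{lem:CNS} after a shift. So a realization functor exists by Example \ref{eg:enhanceable} and Theorem \ref{thm:existence}.

If $\ts$ is effaceable, (R.3) holds by Proposition \ref{prop:bounded} and Lemma \ref{lem:distance}, and Theorem \ref{thm:criterion} applies. The converse is contained in Proposition \ref{prop:bounded}.
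\end{proof}

This applies to the Happel--Reiten--Smal\o\ tilt of any torsion pair in any Abelian category. So the conditions in \cite[Thm.\,A]{CHZ} for a bounded derived equivalence are also necessary and sufficient for an unbounded one.

\begin{thm}\label{thm:morita}
For Abelian categories $\A$ and $\B$, the following conditions are equivalent:
\begin{enumerate}
\item there is an exact equivalence $\der^b(\A)\to\der^b(\B)$ of finite amplitude;
\item $\A$ is equivalent to the heart of an effaceable $t$-structure on $\der(\B)$ at finite distance from the canonical one;
\item there is an exact equivalence $\der(\A)\to\der(\B)$ that restricts to equivalences $\der^-(\A)\to\der^-(\B)$ and $\der^+(\A)\to\der^+(\B)$.
\end{enumerate}
If $\A$ has countable coproducts or countable products, every exact functor $\der^b(\A)\to\der^b(\B)$ has finite amplitude.
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2). Let $E$ be the equivalence, with $E(\A)\subseteq\der^{[-c,c]}(\B)$. Let $\mathcal U$ and $\mathcal V$ be the essential images of $\der^b(\A)^{\leq0}$ and $\der^b(\A)^{\geq1}$. By d\'evissage, $\mathcal U\subseteq\der^{\leq c}(\B)$ and $\mathcal V\subseteq\der^{\geq1-c}(\B)$. Put
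\[
\T^{\leq0}:=\der^{\leq-c}(\B)*\mathcal U,\qquad
\T^{\geq1}:=\mathcal V*\der^{\geq c+1}(\B).
\]
These classes are stable under $\Sigma$ and $\Sigma^{-1}$ respectively, and $\Hom(\T^{\leq0},\T^{\geq1})=0$. Since $\der^b(\B)=\mathcal U*\mathcal V$, we have
\[
\der(\B)=\der^{\leq-c}(\B)*\der^b(\B)*\der^{\geq c+1}(\B)=\T^{\leq0}*\T^{\geq1}.
\]
So we get a $t$-structure, with $\der^{\leq-c}(\B)\subseteq\T^{\leq0}\subseteq\der^{\leq c}(\B)$. Its heart lies in $\der^b(\B)$, where the $t$-structure is the image under $E$ of the canonical one. Hence the heart is $E(\A)$ and the $t$-structure is effaceable.

(2)$\Rightarrow$(3). Apply Proposition \ref{prop:intermediate}. The equivalence is $t$-exact, and $t$-structures at finite distance have the same half-bounded objects.

(3)$\Rightarrow$(1). The given equivalence $E$ restricts to an equivalence on $\der^b=\der^-\cap\der^+$. Suppose $E(\A)$ lies in no $\der^{\leq c}(\B)$. Choose $A_n\in\A$ with $EA_n\notin\der^{\leq2n}(\B)$. The object $\coprod_n\Sigma^nA_n$ lies in $\der^-(\A)$. Its image has the direct summands $\Sigma^nEA_n\notin\der^{\leq n}(\B)$, so it does not lie in $\der^-(\B)$, a contradiction. The lower bound is dual.

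For the last claim, suppose $EA_n\notin\der^{[-n,n]}(\B)$ for all $n$. Let $A$ be the coproduct or the product of the $A_n$ in $\A$. Each $EA_n$ is a direct summand of the bounded object $EA$, which is impossible.
\end{proof}

The equivalence obtained in (3) agrees on $\A$ with the one given in (1). We do not claim that they agree on all of $\der^b(\A)$. If $\B$ is a Grothendieck category and $\A$ has exact coproducts or exact products, Corollary \ref{cor:rigid} gives in addition an equivalence of derivators $\der_\A\simeq\der_\B$.

\begin{eg}\label{eg:amplitude}
Let $\Bbbk$ be a finite field. For $n\geq1$, let $\Lambda_n$ be the path algebra of the linearly oriented quiver of type $A_{2n+1}$, and put $\Gamma_n:=\Lambda_n/\mathrm{rad}^2$. These two algebras are derived equivalent \cite[Ch.\,IV]{Hap}. Consider the categories of finitely supported families of finite-dimensional modules
\[
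\A:=\bigoplus_n\mathrm{mod}\,\Lambda_n,\qquad\B:=\bigoplus_n\mathrm{mod}\,\Gamma_n.
\]
A bounded complex involves only finitely many summands, so $\der^b(\A)\simeq\der^b(\B)$. We show that $\der(\A)$ and $\der(\B)$ are not equivalent, even as categories.

Every object of $\A$ has a projective resolution of length at most one. Given a complex $X$, let $P_i$ be such a resolution of $H^iX$, placed in degrees $i-1$ and $i$. By projectivity there is a quasi-isomorphism $\bigoplus_iP_i\to X$, and the source is homotopically projective. So $\Hom(X,Y)\cong\prod_i\Hom(P_i,Y)$ is a product of finite groups. Thus every Hom-set of $\der(\A)$ is finite or uncountable.

On the other hand, the simple $\Gamma_n$-modules $S_n,S'_n$ at the two ends of the quiver, suitably ordered, satisfy $\Ext^{2n}(S_n,S'_n)\cong\Bbbk$. Let $U$ and $V$ be the complexes over $\B$ with zero differential, with $U^n=S_n$ and $V^{-n}=S'_n$ for $n\geq1$, and zero in the other degrees. By Lemma \ref{lem:factor}(1), any morphism $U\to V$ factors through an object of $\B$, so it involves only finitely many summands. Hence
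\[
\Hom_{\der(\B)}(U,V)\cong\bigoplus_n\Ext^{2n}(S_n,S'_n),
\]
which is countably infinite.
\end{eg}

\end{document}
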